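# Local L∞ extensions of a non-Lie bracket: four brackets always suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hohm, Kupriyanov, Lüst and Traube showed that an antisymmetric bracket extends to a 3-term L∞ algebra if its Jacobiator lies in the image of a linear map $D$ and this image is an ideal. Their higher brackets need not be differential operators. For a bidifferential bracket on $\mathbb R^d$ and a constant-coefficient operator $D$, we show that the same hypotheses give an extension by differential operators, with finitely many fields, in degrees at most $\max(d,2)$, and with $\ell_n=0$ for all $n\ge5$. If the domain of $D$ may be enlarged, $\ell_4$ can be removed as well. Among translation-invariant extensions, the arity bound is optimal for every $d\ge3$, and the length bound is optimal for every odd $d\geq 3$. The main tool is a general theorem: every finite-rank local L∞ algebra in non-negative degrees becomes isomorphic, after adding a finite-rank contractible complex, to one with only $\ell_1,\ell_2,\ell_3$.

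## 1. Introduction

We work over $\mathbb R$. L∞ algebras $X=X_0\oplus X_1\oplus\cdots$ are non-negatively graded, and $\ell_n$ has degree $n-2$.

Let $V$ carry an antisymmetric bracket with Jacobiator $\operatorname{Jac}$, and let $D:U\to V$ be linear. An *extension* of these data is an L∞ algebra with $X_0=V$, $X_1=U$, $\ell_1|_U=D$ and $\ell_2|_{V\times V}=[\,,]$. The L∞ relations in arities two and three force

$$[\operatorname{Im}D,V]\subset\operatorname{Im}D,\qquad \operatorname{Jac}(V,V,V)\subset\operatorname{Im}D. \tag{H}$$

### Previous results

- Hohm, Kupriyanov, Lüst and Traube [1, Theorem 2] prove that (H) gives an extension on $\ker D\to U\to V$. It is built from any maps $v(\alpha)$ and $f$ with $D(v(\alpha))=[D\alpha,v]$ and $Df=\operatorname{Jac}$. They ask for examples that really use $\ell_4$. They also expect longer complexes to require brackets beyond $\ell_4$.
- Barnich, Fulp, Lada and Stasheff [2] had shown that (H) gives an extension on any resolution of $\operatorname{coker}D$ that starts with $D$.
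- Markl and Shnider [3] obtained such brackets as differential operators in the special case of the horizontal complex of a jet bundle.
- Laurent-Gengoux, Lavau and Strobl [4], and Laurent-Gengoux and Louis [5], proved existence and uniqueness up to homotopy on resolutions of singular foliations and Lie–Rinehart algebras.

On a complex in degrees $0,\dots,m$, the general constructions in [2–5] allow brackets of every arity up to $m+2$. The bar–cobar construction removes all higher brackets, but it changes $X_0$ and introduces infinitely many multilocal fields; see [6].

For bare vector spaces, the theorem of [1] can be improved at once.

**Proposition 1.** *Under (H) there is a 2-term extension on $U\to V$.*

*Proof.* Choose a linear section $\sigma:\operatorname{Im}D\to U$. Apply [1, Theorem 2] with $v(\alpha)=\sigma[D\alpha,v]$ and $f=\sigma\circ\operatorname{Jac}$. Each bracket of [1] with values in $X_2=\ker D$ is a sum of values of these two maps. It therefore lies in $\operatorname{Im}\sigma\cap\ker D=0$, so $V\oplus U$ is a subalgebra. ∎

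In field theory $\sigma$ is generally nonlocal. The question of which brackets are really needed must therefore be asked for local algebras.

### New results

A *local L∞ algebra* on a connected manifold consists of finite-rank vector bundles $E_0,\dots,E_m$ and an L∞ structure on their compactly supported sections whose brackets are polydifferential operators of finite order. On $\mathbb R^d$ it is *invariant* if all brackets have constant coefficients.

**Theorem A.** *Let $V=C_c^\infty(\mathbb R^d,\mathbb R^{r_0})$ and $U=C_c^\infty(\mathbb R^d,\mathbb R^{r_1})$. Let $D:U\to V$ be a constant-coefficient differential operator, and let $[\,,]$ be an antisymmetric bidifferential operator on $V$ with smooth coefficients. Put $m=\max(d,2)$. The following are equivalent.*

1. *Condition (H) holds.*
2. *There is a local extension in degrees $0,\dots,m$ with $\ell_n=0$ for all $n\ge5$.*
3. *For some $U'=C_c^\infty(\mathbb R^d,\mathbb R^{r'})$, the data with $D$ replaced by $D\oplus0:U\oplus U'\to V$ have a local extension in degrees $0,\dots,m$ with $\ell_n=0$ for all $n\ge4$.*

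*If the bracket has constant coefficients, these extensions can be chosen invariant.*

Condition (H) is used exactly as in [1]. We do not assume that $f$ and $v(\alpha)$ can be chosen local. The arity bounds come from the next theorem, which holds on any manifold.

**Theorem B.** *Let $X$ be a local L∞ algebra in degrees $0,\dots,m$, and let $k\ge3$. There are a complex $C$ of finite-rank bundles in degrees $k-2,\dots,m$, which is a direct sum of identity maps, and a local L∞ structure on the complex $X\oplus C$ such that:*

- *$\ell_n=0$ for all $n>k$;*
- *the structure is isomorphic to the product of $X$ with the abelian algebra $C$, by a polydifferential L∞ isomorphism whose linear part is the identity;*
- *the brackets with values in degrees $\le k-3$ are those of $X$, extended by zero.*

*If $X$ is invariant, so are the new structure and the isomorphism.*

**Theorem C.** *There are constant-coefficient data on $\mathbb R^d$ satisfying (H) with the following properties.*

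1. *For each $d\ge3$: every invariant local extension has $\ell_1\circ\ell_4\ne0$ on $V^4$.*
2. *For each odd $d\ge3$: every invariant local extension has $X_d\ne0$.*

Theorem C makes no exactness assumption on the extension. Part 1 gives the example requested in [1]: the 4-bracket of [1] is nonzero for every constant-coefficient local choice of $f$ and $v(\alpha)$. Part 2 shows that three terms no longer suffice for invariant local algebras. I do not claim these lower bounds for extensions that break translation invariance.

To my knowledge Theorems A, B and C are new. The induction in Proposition 3 is that of [2]. The complex in Section 4 is of the type studied by Hanlon and Wachs [7]. The examples use the Mickelsson–Faddeev algebra [8] and the descent equations [9].

## 2. Chevalley–Eilenberg algebras

We treat two settings together. In the smooth setting, $O=C^\infty(M)$ and $\mathscr D$ is the ring of differential operators of finite order. In the invariant setting, $O=\mathbb R$ and $\mathscr D=\mathbb R[\partial_1,\dots,\partial_d]$.

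Let $\Gamma_e$ be the module of sections of $E_e^*$ (constant sections in the invariant setting), placed in degree $e+1$. Put

$$\Gamma=\bigoplus_e\Gamma_e,\qquad W=\mathscr D\otimes_O\Gamma,\qquad \mathcal B=\operatorname{Sym}_OW.$$

Thus $\mathcal B$ is the graded commutative algebra of differential polynomials in the ghosts. Vector fields in $\mathscr D$ act on it by derivations. We call elements of $W$ *generators*.

We use the standard dictionary. Local L∞ structures correspond to $O$-linear derivations $Q$ of $\mathcal B$ of degree one that commute with vector fields and satisfy $Q^2=0$. Polydifferential L∞ morphisms correspond to morphisms of these algebras. An $O$-linear derivation or algebra map commuting with vector fields is freely determined by its $O$-linear restriction to $\Gamma$.

The *weight* of a monomial is its number of factors. Its *excess* is its degree minus its weight. Excess is additive and non-negative, and $\Gamma_e$ has excess $e$. Write $Q=\sum_{j\geq1}Q_j$, with $Q_j$ dual to $\ell_j$. Then

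$$Q_j\text{ raises weight by }j-1\text{ and changes excess by }2-j.$$

The restriction of $Q$ to $\Gamma_e$ encodes the brackets with values in $X_e$.

## 3. Existence of a local extension

Put $R=\mathbb R[\partial_1,\dots,\partial_d]$. Every polydifferential operator on $\mathbb R^d$ is uniquely a finite sum $\sum_\alpha\partial^\alpha\circ T_\alpha$ in which no $T_\alpha$ differentiates its last argument. This follows from the Leibniz rule, by induction on the order in that argument.

So, for fixed input bundles, the space of $\mathbb R^r$-valued operators is

$$R^r\otimes_{\mathbb R}\mathcal T, \tag{1}$$

where $\mathcal T$ is the space of scalar operators not differentiating the last argument. Composition with a constant-coefficient operator acts on the first factor. The same description holds if all operators have constant coefficients.

The next lemma uses Malgrange's device of testing against exponential-polynomial solutions.

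**Lemma 2.** *Suppose a polydifferential operator $T$ takes values in $D(U)$ on compactly supported arguments. Then $T=D\circ T'$ for a polydifferential operator $T'$. If $T$ has constant coefficients, $T'$ can be chosen with constant coefficients.*

*Proof.* Let $N=R^{r_0}/DR^{r_1}$. By (1) we can write $T=DT'+\sum_av_aT_a$, where $T_a\in\mathcal T$ and the $v_a\in R^{r_0}$ are $\mathbb R$-linearly independent in $N$. We show that every $T_a$ vanishes.

For $w\in R^{r_0}$ and a smooth $\varphi:\mathbb R^d\to\mathbb R^{r_0}$, put $w^t\varphi=\sum_iw_i(-\partial)\varphi_i$. Suppose $w^t\varphi=0$ for all $w\in DR^{r_1}$. For compactly supported arguments $s$, integration by parts gives

$$0=\int\varphi\cdot T(s)=\int\sum_a(v_a^t\varphi)\,T_a(s).$$

We may multiply the last argument by any smooth function, so the last integrand vanishes pointwise. Fix $s$ and $x_0$, and put $v=\sum_aT_a(s)(x_0)\,v_a$. Then $(v^t\varphi)(x_0)=0$ for every such $\varphi$.

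Suppose $v\neq0$ in $N$. By Krull's intersection theorem, $v$ is nonzero in $N/\mathfrak m^jN$ for some maximal ideal $\mathfrak m$ and some $j$. This quotient is finite-dimensional. Let $\xi_\mu$ be the action of $\partial_\mu$ on it, and choose a linear functional $\lambda$ on it with $\lambda(v)\ne0$. With $e_i$ the standard basis of $R^{r_0}$, define

$$\varphi_i(x)=\lambda\big(\exp(-(x-x_0)\cdot\xi)\,e_i\big).$$

Then $(w^t\varphi)(x)=\lambda(\exp(-(x-x_0)\cdot\xi)\,w)$ for all $w$. This vanishes for $w\in DR^{r_1}$, but $(v^t\varphi)(x_0)=\lambda(v)\ne0$, a contradiction. Hence $v=0$ in $N$, so all $T_a(s)(x_0)$ vanish. ∎

**Proposition 3.** *In the setting of Theorem A, (H) gives a local extension in degrees $0,\dots,m$. It can be chosen invariant if the bracket has constant coefficients.*

*Proof.* By Hilbert's syzygy theorem and the Quillen–Suslin theorem, there is an exact sequence

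$$0\to R^{r_m}\to\cdots\to R^{r_1}\xrightarrow{D}R^{r_0}.$$

It defines $\ell_1$ on the spaces $X_i=C_c^\infty(\mathbb R^d,\mathbb R^{r_i})$. By (1), a polydifferential operator with values in $X_i$, $i\ge1$, that is killed by $\ell_1$ is $\ell_1$ composed with another polydifferential operator.

Pass to the shifted, graded symmetric brackets $\mu_n$. The L∞ relations are $J_n:=\sum_{i+j=n+1}\mu_i\circ\mu_j=0$, where $\circ$ is insertion summed over unshuffles. For any family $\mu$, the identity $[\mu,[\mu,\mu]]=0$ gives $\sum_{i+j=n+1}[\mu_i,J_j]=0$.

We construct $\mu_n$ on inputs of total unshifted degree $e$, by induction first on $n\geq2$ and then on $e$. For $(n,e)=(2,0)$ it is the given bracket. Otherwise the relation to be solved is

$$\mu_1\mu_n+\Omega=0,$$

where $\Omega$ is an already defined, graded symmetric, polydifferential operator with values in $X_{e+n-3}$.

If $e+n-3=0$, then $\Omega$ is, up to sign, $[D\alpha,v]$ or the Jacobiator. Condition (H) and Lemma 2 give a solution. If $e+n-3\ge1$, the identity above and the earlier relations give $\mu_1\Omega=0$, so exactness gives a solution. In both cases we symmetrize it. For $n>m+2$ the brackets vanish by degree. ∎

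Any local choice of $v(\alpha)$ and $f$ can be used in the two cases with $e+n=3$.

## 4. A homotopy that controls derivatives

Fix $k\ge3$. For finite sets $S$ we define graded $\mathbb Q$-vector spaces $F(S)$, for $S\neq\emptyset$, and complexes

$$K(S)=\bigoplus_{\pi\text{ a partition of }S}\ \bigotimes_{T\in\pi}F(T),\qquad K(\emptyset)=\mathbb Q.$$

Tensor products are unordered, with Koszul signs. The *weight* is the number of blocks. The differential $\delta$ is obtained from maps $F(T)\to K(T)$ by the Leibniz rule.

For a singleton, $F=\mathbb Q$ in degree zero and $\delta=0$. For $|S|>1$, the part of $K(S)$ of weight at least two is already defined by induction, together with its differential. Let $F(S)$ be a copy of its space of weight-$k$ cocycles, shifted down by one degree. Let $\delta:F(S)\to K(S)$ be the tautological map.

Then $\delta^2=0$, $\delta$ raises weight by $k-1$, and the construction is functorial in bijections. By induction, $F(S)=0$ unless $|S|=1+a(k-1)$ for some $a\geq 0$, and then $F(S)$ lies in degree $-a$. All weights in $K(S)$ are congruent to $|S|$ modulo $k-1$.

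**Lemma 4.**

1. *$K(S)$ has no cohomology in weights $\ge k$. It is acyclic if $|S|>1$ and $|S|\equiv1\pmod{k-1}$.*
2. *Let $|S|>2$, $|S|\equiv2\pmod{k-1}$ and $s_0\in S$. Omitting the summands $F(\{s\})\otimes F(S\setminus\{s\})$ with $s\ne s_0$ leaves an acyclic subcomplex $K(S,s_0)$.*

*Proof.* For (1), use induction on $|S|$; the cases $|S|\le1$ are clear. Choose $s_0\in S$, and filter $K(S)$ by the size of the block $T$ containing $s_0$. The differential either shrinks this block or acts on the other blocks. So the associated graded complex is

$$\bigoplus_{T\ni s_0}F(T)\otimes K(S\setminus T), \tag{2}$$

with differential on the second factor only. By induction its cohomology lies in weights $\le k$, and hence so does that of $K(S)$. Weight-$k$ cocycles are exact by the definition of $F(S)$. If $|S|\equiv1$, the only remaining weight is one, where $\delta$ is injective.

For (2), the omitted summands have weight two, which $\delta$ does not hit. So $K(S,s_0)$ is a subcomplex. In every nonzero summand of (2) we have $|S\setminus T|\equiv1$. The summands with $|S\setminus T|=1$ are exactly the omitted ones, and all the others are acyclic by part 1. ∎

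Call an $O$-module *admissible* if it is a direct sum of finitely generated projective modules $G_{e,r}$, with $0\le e\le m$ and $r\ge0$. Here $G_{e,r}$ has degree $e+1$, excess $e$ and *order* $r$. For admissible $G$, put

$$F(G)=\bigoplus_{n\geq1}\big(F([n])\otimes_{\mathbb Q}G^{\otimes_On}\big)_{S_n},$$

$$K(G)=\bigoplus_{n\geq0}\big(K([n])\otimes_{\mathbb Q}G^{\otimes_On}\big)_{S_n}=\operatorname{Sym}_OF(G).$$

The factors from $G$ are called *leaves*. We grade $K(G)$ by the sum of the orders of the leaves, and define excess as degree minus weight. Tensor products over $\mathbb Q$ and finite-group coinvariants are exact, so the definitions give two facts.

**(F1)** An element of $F(G)$ with $1+a(k-1)$ leaves has excess $a(k-2)$ plus the excesses of its leaves. Hence generators of excess less than $k-2$ lie in $G$. Also, the number of leaves is bounded in each degree of $K(G)$. Each piece of $F(G)$ of fixed excess and order is finitely generated projective.

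**(F2)** The differential kills $G$. It maps the part of $F(G)$ with more than one leaf isomorphically onto the weight-$k$ cocycles of $K(G)$.

**Lemma 5.** *On the part of $K(G)$ of weight $>k$ there is an $O$-linear map $\eta$ with $\delta\eta z=z$ for every cocycle $z$. It preserves order and the number of leaves, lowers weight by $k-1$, and raises excess by $k-2$.*

*If $z$ has weight $k+1$, order at most $N$ and at most $L$ leaves, then the part of $\eta z$ in $G\cdot F(G)$ is a sum of products $g\,q$ with $g\in G$ and $q\in F(G)$ of order at most $(1-1/L)N$.*

*Proof.* By Lemma 4, for each $n$ there is a linear map $h_n$ on the part of $K([n])$ of weight $>k$ that lowers weight by $k-1$ and sends cocycles to primitives. When $n>2$ and $n\equiv2\pmod{k-1}$, choose it with values in $K([n],n)$.

Let $G^{(r)}$ be the order-$r$ part of $G$. The complex $K(G)$ is the direct sum, over $r_1\le\dots\le r_n$, of the coinvariants of

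$$K([n])\otimes G^{(r_1)}\otimes\cdots\otimes G^{(r_n)}$$

under the stabilizer of $(r_1,\dots,r_n)$. Define $\eta$ by lifting through averaging, applying $h_n\otimes1$, and projecting. This has the properties in the first paragraph.

In a weight-two term of the result, the only possible singleton block is $\{n\}$. That leaf has the largest order, which is at least $1/n$ of the total. ∎

## 5. Proof of Theorems B and A

If $m\le k-2$, Theorem B holds with $C=0$ by degree. Assume $m\geq k-1$. We first add infinitely many contractible pairs, and then show that a finite-rank part suffices.

### The inductive conditions

Allow $\Gamma$ to be any admissible module, with the original $\Gamma$ in order zero. Filter $\mathcal B$ by giving $\mathscr D_{\le s}\otimes\Gamma_{e,r}$ order at most $r+s$, and adding orders in products. In each excess, the graded pieces of this filtration on $W$ are finitely generated projective. So the filtration splits over $O$.

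An $O$-linear map is *bounded* if, in each degree, it raises order by at most a constant. Composites of bounded maps are bounded. A derivation or algebra map that commutes with vector fields and is bounded on $\Gamma$ is bounded. In particular the original $Q$ is bounded.

For $t=k-3,\dots,m-1$ we construct algebras $(\mathcal B,Q)$, with $Q$ bounded, satisfying two conditions.

**(I$_t$)** For $i>k$, the values of $Q_i$ have no component of excess $\le t+2-k$.

**(II$_t$)** There are an admissible $G$ of excess $\le t$ and a graded $O$-linear isomorphism between the parts of $W$ and $F(G)$ of excess $\le t$. This isomorphism and its inverse are bounded, and it identifies $Q_k$ with $\delta$.

It suffices to check (I$_t$) on $\Gamma$, because excess is additive and non-negative. The isomorphism in (II$_t$) need not commute with vector fields.

For $t=k-3$ the original algebra satisfies both conditions. The first is vacuous. For the second, $Q_k$ vanishes on generators of excess $\le k-3$, and we take $G$ to be these generators with their filtration split.

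### Stage $t$

Let $k-2\le t\le m-1$, and assume (I$_{t-1}$) and (II$_{t-1}$). We identify the elements of excess $\le t-1$ in $\mathcal B$ and in $K(G)$. Note that $t+2-k\le t-1$. Condition (I$_{t-1}$) has two consequences.

**(a)** For $i>k$, $Q_i$ kills all generators of excess $\le t$.

**(b)** Let $Qz=0$, and suppose $z$ has no component of excess $<e$, where $e\le t+2-k$. Then the component $z_e$ of excess $e$ satisfies $Q_kz_e=0$.

Statement (a) holds because the result would have excess at most $t+1-k$. For (b), the component of $Qz$ of excess $e+2-k$ is $\sum_iQ_iz_{e+i-k}$. The terms with $i<k$ are absent. Those with $i>k$ vanish because $e+2-k\le t+1-k$.

**Step 1: add contractible pairs.** Let $P$ be the excess-$t$ part of $F(G)$, graded by order. It is admissible, and all its summands have more than one leaf. By (F2),

$$y_k:=\delta|_P$$

is an isomorphism onto the $Q_k$-cocycles of $\mathcal B$ of weight $k$ and excess $t+2-k$. It is bounded, with bounded inverse.

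We define bounded $O$-linear maps $y_{k-1},\dots,y_2$ on $P$, where $y_j(p)$ has weight $j$ and excess $t+2-j$. With $u_j=y_k+\dots+y_j$, they will satisfy

$$Qu_j(p)\text{ has only terms of weight}\le k+j-2. \tag{3}$$

For $j=k$ this follows from (a) and $Q_ky_k=0$.

Suppose (3) holds for $j+1$, where $2\le j<k$. Let $z_j(p)$ be the component of $Qu_{j+1}(p)$ of weight $k+j-1$. It has excess $t+4-k-j\le t+2-k$, so it is $Q_k$-closed by (b). Set

$$y_j(p)=-\eta z_j(p).$$

For $j\ge3$ this has excess at most $t-1$, so it lies in $\mathcal B$. Then (3) follows from (a) and $Q_ky_j=-z_j$. For $j=2$, it is an element of $\mathcal B$ plus a sum of products $g\,q$, where $g\in G$ has excess zero and $q\in P$.

Now adjoin to $\Gamma$ the module $P$, in excess $t$, and a copy $\bar P$, in excess $t+1$ and with the same orders. Define

$$Qp=\bar p+u_2(p),\qquad Q\bar p=-Qu_2(p). \tag{4}$$

The second formula makes sense because $u_2(p)$ does not involve $\bar P$. The extended $Q$ is bounded. We have $Q^2p=0$ by definition, and then $Q^2\bar p=-Q^2u_2(p)=0$. In the generators $p$ and $Qp$, the new algebra is the old one tensored with that of a contractible abelian complex.

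Since $Q_kp=\delta p$, we have $Q_ky_2=-z_2$. Also $Q_ip=0$ for $i>k$. So (3) holds for $j=2$, and both expressions in (4) have weight at most $k$. Thus (I$_{t-1}$), (a) and (b) remain true.

**Step 2: establish (II$_t$).** Let $W_t$ be the module of all generators of excess $t$, now including $\mathscr D\otimes P$. Applying (a) and (b) to $Qw$ shows that $Q_kW_t\subset y_k(P)$.

Split the order filtration to write $W_t=P\oplus Y$, with $Y$ admissible. Put

$$G_t=\{\,w-y_k^{-1}Q_kw:\ w\in Y\,\},$$

graded by the order of $w$. Then $W_t=P\oplus G_t$ and $Q_kG_t=0$. This change of splitting and its inverse are bounded. By (F1), the excess-$t$ part of $F(G\oplus G_t)$ is $P\oplus G_t$. So (II$_t$) holds with $G\oplus G_t$.

**Step 3: establish (I$_t$).** Pairs added at earlier stages have excess at most $t$. By (a) and Step 1, the only elements of $\Gamma$ that can violate (I$_t$) are therefore the original ones of excess $e>t$, as modified at earlier stages.

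For such an element $w$, let $z(w)$ be the component of $Qw$ of excess $t+2-k$. It has weight $e+k-t>k$. Components of lower excess vanish by (I$_{t-1}$), so $z(w)$ is $Q_k$-closed by (b). Replace $w$ by

$$w'=w-\eta z(w). \tag{5}$$

Do this for all such $w$ at once, and extend it to derivatives.

The correction has excess $t$ and weight $e-t+1\ge2$. It involves only generators of excess $\le t$, which are unchanged. So (5) is a bounded change of generators, with bounded inverse and with identity linear part.

By (a), the only component of $Q\eta z(w)$ of excess $\le t+2-k$ is $Q_k\eta z(w)=z(w)$. Hence $Qw'$ has no such component. Rewriting an expression in the new generators adds only terms containing a derivative of some $\eta z(w)$, possibly of order zero. These terms have excess at least $t$, and $t>t+2-k$. So (I$_t$) holds. For the same reason $Q_k$ is unchanged on generators of excess $\le t$, and (II$_t$) persists.

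This completes stage $t$. After stage $m-1$, all generators have excess at most $m$. For $i>k$ and a generator $w$, the element $Q_iw$ has excess at most $m+1-k$. It vanishes by (I$_{m-1}$).

### Passing to finite rank

Write $P^t$ for the module added at stage $t$. We keep the original generators, together with the parts of $P^t$ and $\bar P^t$ of order at most $N_t$, and all their derivatives. It suffices to choose the $N_t$ so that the following expressions involve only kept generators:

- all corrections in (5);
- $u_2(p)$, for each kept $p\in P^t$.

Indeed, induction on the stages then shows that the kept subalgebra is $Q$-stable and that (4) and (5) restrict to it.

Consider first the generators from stage $t$ that occur in $u_2(p)$ for $p\in P^t$. They occur only in the terms $g\,q$ of $y_2(p)=-\eta z_2(p)$. Since $z_2$ is bounded, there is a constant $\rho_t$ such that $z_2(p)$ has order at most $N+\rho_t$ in $K(G)$ whenever $p$ has order at most $N$. By (F1), it has at most $L_t$ leaves, with $L_t$ independent of $N$. Lemma 5 gives

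$$\operatorname{ord}q\le(1-1/L_t)(N+\rho_t)\le N\qquad\text{whenever }N\ge L_t\rho_t.$$

So every sufficiently large $N_t$ meets the requirement within stage $t$.

Now choose $N_{m-1},N_{m-2},\dots,N_{k-2}$, in this order. Take $N_t\ge L_t\rho_t$ large enough to include the stage-$t$ generators occurring in all corrections (5), and in $u_2(p)$ for the kept $p$ of later stages. These expressions form finitely generated $O$-modules, so a finite $N_t$ suffices.

The kept generators define a local L∞ algebra of finite rank with $\ell_n=0$ for $n>k$. It arises from $X$ by adding contractible pairs in degrees $(t,t+1)$, for $k-2\le t\le m-1$, and by changes of generators with identity linear part.

Finally, (5) changes only generators of excess at least $k-1$. These do not occur in $Q\Gamma_e$ for $e\le k-3$. So the brackets with values in those degrees are unchanged. This proves Theorem B. ∎

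**Proof of Theorem A.** Statements 2 and 3 each imply (H). Conversely, apply Theorem B to the algebra of Proposition 3. The case $k=4$ gives statement 2. The case $k=3$ gives statement 3, with $U'=C_1$. ∎

**Remark.** Theorem B fails for $k=2$, already over a point. Take the string Lie 2-algebra of a simple Lie algebra $\mathfrak g$, whose $\ell_3$ is the Cartan 3-cocycle. Suppose it became a finite-dimensional dg Lie algebra $L$ after adding contractible pairs in non-negative degrees. Levi's theorem would split $L_0\to\mathfrak g$. This would give an L∞ morphism from $\mathfrak g$ to the string algebra lifting the identity, and the Cartan cocycle would be exact.

## 6. Proof of Theorem C

We work in the invariant setting and adjoin the forms $\mathrm dx^\mu$. Signs follow the total degree, so $\mathrm d=\mathrm dx^\mu\partial_\mu$ anticommutes with $Q$.

We use the *algebraic Poincaré lemma*: a $\mathrm d$-closed form of form degree $<d$, whose coefficients are differential polynomials without constant term, is $\mathrm d$-exact. In form degree zero it vanishes. To see this, note that the polynomials of weight $n\ge1$ are a direct summand of the $n$-th tensor power of a free $R$-module. That power is free over $R$ acting by total derivatives, and $\mathrm d$ is the Koszul differential.

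Let $\mathfrak g=\mathfrak{sl}_N(\mathbb R)$, and let $c$ be the matrix of degree-one generators, with $Qc=-c^2$. We use two classical facts [10].

- The invariant forms $I=(\Lambda\mathfrak g^*)^{\mathfrak g}$ are the exterior algebra on $\operatorname{tr}c^3,\operatorname{tr}c^5,\dots,\operatorname{tr}c^{2N-1}$.
- For a finite-dimensional module $M$, the inclusion of $I\otimes M^{\mathfrak g}$ induces an isomorphism onto $H(\mathfrak g,M)$.

### 6.1 An unavoidable 4-bracket

Take $d=3$ and $N\ge3$. Let $V$ consist of a $\mathfrak g$-valued function, a $\mathfrak{gl}_N$-valued 2-form and a scalar 3-form, with ghosts $c,b,z$. Let $U$ consist of scalar 2-forms, with ghost $a$. Put $\gamma=\mathrm dc$. The bracket and $D$ are defined by

$$Qc=-c^2,\qquad Qb=-cb-bc+\gamma^2,\qquad Qz=\operatorname{tr}(\gamma b)+\mathrm da. \tag{6}$$

This is a local presentation of the Mickelsson–Faddeev algebra, with $D$ the exterior derivative.

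Using $Q\gamma=\gamma c-c\gamma$ and graded cyclicity of the trace, one finds $Q^2c=Q^2b=0$ and

$$Q\operatorname{tr}(\gamma b)=\operatorname{tr}\gamma^3=\mathrm d\operatorname{tr}(c\gamma^2),$$

$$Q\operatorname{tr}(c\gamma^2)=\operatorname{tr}(c^2\gamma^2)=\tfrac12\mathrm d\operatorname{tr}(c^3\gamma),$$

$$Q\operatorname{tr}(c^3\gamma)=\operatorname{tr}(c^4\gamma)=\tfrac15\mathrm d\operatorname{tr}c^5.$$

In any invariant local extension, $Q^2=0$ and the Poincaré lemma therefore give a 1-form $\theta$ of ghost degree three and a 0-form $\chi$ of ghost degree four with

$$Qa=\operatorname{tr}(c\gamma^2)+\mathrm d\theta,\qquad Q\theta=\tfrac12\operatorname{tr}(c^3\gamma)+\mathrm d\chi,\qquad Q\chi=\tfrac1{10}\operatorname{tr}c^5. \tag{7}$$

Conversely, taking $\theta$ and $\chi$ as new free generators in (7) defines an extension. So (H) holds.

Suppose some invariant local extension has $\ell_1\ell_4=0$ on $V^4$. This means $Q_4Q_1a=0$. Decompose $\theta=\theta_1+\theta_2+\theta_3$ by weight. Since $Q_1a=\mathrm d\theta_1$, the form $Q_4\theta_1$ is $\mathrm d$-closed, hence $\mathrm d$-exact. The weight-four part of the middle equation in (7) becomes

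$$Q_3\theta_2+Q_2\theta_3=\tfrac12\operatorname{tr}(c^3\gamma)+\mathrm d\psi \tag{8}$$

for some $\psi$. This equation involves only generators of degree one.

Work modulo the ideal generated by $b$, $z$, their derivatives, and all monomials containing at least two derivatives in total. By (6), this ideal is stable under $Q_2$ and $\mathrm d$. On the quotient, $Q_2$ preserves the number of derivatives and squares to zero.

Each term of $\theta_2$ is a degree-one generator times a possibly differentiated component of $a$. Also $Q_3a=\operatorname{tr}(c\gamma^2)+\mathrm d\theta_3$. Let $\phi_\nu\in\Lambda^3\mathfrak g^*$ be the derivative-free part of the $\mathrm dx^\nu$ coefficient of $\theta_3$. In the quotient, each coefficient of $Q_3\theta_2$ therefore has the form

$$\sum_{\mu,\nu}\kappa^{\mu\nu}\,\partial_\mu\phi_\nu,\qquad\kappa^{\mu\nu}\in\mathfrak g^*.$$

The derivative-free part of (8) now gives $Q_2\phi_\nu=0$. Apply $Q_2$ to (8) and take the coefficient of $\mathrm dx^1$. After absorbing signs and constants, we obtain

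$$\partial_1\operatorname{tr}c^5=\sum_{\mu,\nu}(Q_2\kappa^{\mu\nu})\,\partial_\mu\phi_\nu+\partial_1Q_2\psi_0,\qquad\psi_0\in\Lambda^4\mathfrak g^*.$$

Substitute $\partial_1c\mapsto c$ and $\partial_2c,\partial_3c\mapsto0$. This sends $\partial_1\phi$ to $n\phi$ for $\phi\in\Lambda^n\mathfrak g^*$. Hence

$$5\operatorname{tr}c^5=Q_2\Big(3\sum_\nu\kappa^{1\nu}\phi_\nu+5\psi_0\Big).$$

This contradicts $[\operatorname{tr}c^5]\ne0$ in $H^5(\mathfrak g)$.

For $d>3$, use the same formulas with forms and derivatives in the first three coordinates only. An invariant extension on $\mathbb R^d$ gives one on $\mathbb R^3$ by setting the other derivatives to zero. This proves part 1. ∎

The 4-bracket of [1] equals $\ell_1\ell_4$ in any extension with the same $f$ and $v(\alpha)$. By Proposition 3, it is therefore nonzero for every constant-coefficient local choice of these maps.

### 6.2 The length bound

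**Lemma 6.** *Let $Y$ be a finite-dimensional L∞ algebra, and let $\Lambda\mathfrak g^*\to\mathrm{CE}(Y)$ be a map of differential graded algebras that is injective on $\mathfrak g^*$. Let $d$ be odd, with $1\leq d\le2N-3$. If $\operatorname{tr}c^{d+2}$ becomes exact, then $Y_d\ne0$.*

*Proof.* Pull back to the minimal model $H(Y)$. The given map induces a surjection of Lie algebras $H_0(Y)\to\mathfrak g$, which splits by Levi's theorem. Restrict to the subalgebra $\mathfrak g\oplus H_{>0}(Y)$. Its Chevalley–Eilenberg algebra is $\Lambda\mathfrak g^*\otimes\operatorname{Sym}Z$, where $Z^j=H_{j-1}(Y)^*$ for $j\ge2$. Each $Z^j$ is a $\mathfrak g$-module, and $\operatorname{tr}c^{d+2}$ is still exact.

Let $Q_{\mathfrak g}$ be the Lie algebra cohomology differential with coefficients in $\operatorname{Sym}Z$. We claim that, after a change of generators,

$$Q=Q_{\mathfrak g}+q,$$

where $q$ is a derivation that kills $\mathfrak g^*$ and maps $Z$ equivariantly into $I\otimes\operatorname{Sym}Z$.

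Suppose this holds on $Z^{<j}$. For any finite-dimensional module $M$, the inclusion

$$I\otimes(\operatorname{Sym}Z^{<j}\otimes M)^{\mathfrak g}\ \subset\ \Lambda\mathfrak g^*\otimes\operatorname{Sym}Z^{<j}\otimes M \tag{9}$$

is a quasi-isomorphism for $Q_{\mathfrak g}+q$. To see this, filter by degree in $\Lambda\mathfrak g^*$. The first differential is the part $q_0$ of $q$ containing no $c$. The next is $Q_{\mathfrak g}$, because $I^1=0$. By complete reducibility and the second classical fact, both spectral sequences have $E_2=I\otimes(H(q_0)\otimes M)^{\mathfrak g}$.

By minimality, $(Q-Q_{\mathfrak g})|_{Z^j}$ takes values in $\Lambda\mathfrak g^*\otimes\operatorname{Sym}Z^{<j}$. The equation $Q^2=0$ says that it is a cocycle on the right of (9), with $M=(Z^j)^*$. Adding polynomials in $c$ and $Z^{<j}$ to the generators $Z^j$ changes it by an arbitrary coboundary. So we can move it into the left side of (9). This proves the claim by induction.

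Now (9), with $M=\mathbb R$ and $j$ large, gives $\operatorname{tr}c^{d+2}=q(u)$ for some $u\in I\otimes\operatorname{Sym}Z$ of degree $d+1$. If $Z^{d+1}=0$, then $u$ is an element of $I$ plus a decomposable element. Hence $q(u)$ is decomposable in $I\otimes\operatorname{Sym}Z$. Setting $Z=0$ makes $\operatorname{tr}c^{d+2}$ decomposable in $I$, which is false. So $H_d(Y)\ne0$. ∎

Let $d=2n-3$ with $n\geq3$, and take $N\ge n$. Introduce an auxiliary $\mathfrak g$-valued 1-form $A$ of ghost degree zero, with curvature $\Phi=\mathrm dA+A^2$. Set

$$Qc=-c^2,\qquad QA=-\mathrm dc-Ac-cA.$$

Then $Q^2=0$, and $\mathcal A=A+c$ satisfies $(Q+\mathrm d)\mathcal A+\mathcal A^2=\Phi$. The Chern–Simons form

$$\omega=n\int_0^1\operatorname{tr}\Big(\mathcal A\,\big(\tau\Phi+(\tau^2-\tau)\mathcal A^2\big)^{n-1}\Big)\,d\tau$$

satisfies $(Q+\mathrm d)\omega=\operatorname{tr}\Phi^n$, which is zero because $2n>d$. Its $j$-form component $\omega_j$ has ghost degree $d+2-j$. The component $\omega_0$ is a nonzero multiple of $\operatorname{tr}c^{d+2}$.

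Give $\partial^\alpha A_\mu$ *size* $|\alpha|+1$. Let $\mathcal P_j$ be the finite-dimensional space of differential polynomials in $A$ of size at most $j$. For $0\le j\le d$, let $z_j$ be the general $j$-form with values in $\mathcal P_j$. Its coefficients are new generators of ghost degree $d+1-j$. Define $Q$ on these generators by comparing coefficients in

$$Qz_j+\mathrm dz_{j-1}=\omega_j,\qquad z_{-1}=0. \tag{10}$$

This is possible because $Q$ does not increase size, $\mathrm d$ increases it by at most one, and $\omega_j$ has size $j$. The identity $(Q+\mathrm d)\omega=0$ gives $Q^2z_j=0$. Since $Q^2A=0$, it follows that $Q^2$ kills the coefficients.

Thus $c$ and the coefficients of the $z_j$ define an invariant local L∞ algebra. The form $A$ serves only to index its components. Let $(V,U,D,[\,,])$ be the initial data of this algebra; they satisfy (H).

Now let $X$ be any invariant local extension of these data. Its Chevalley–Eilenberg algebra contains $c$ and the coefficients of $z_d$ and $z_{d-1}$. After adjoining $A$, equation (10) holds for $j=d$.

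If (10) holds for some $j\ge1$, applying $Q$ shows that $\omega_{j-1}-Qz_{j-1}$ is $\mathrm d$-closed. The Poincaré lemma therefore yields, successively, polynomial forms $z_{d-2},\dots,z_0$ satisfying (10). The last equation is $Qz_0=\omega_0$.

Set $A$ and all differentiated generators to zero. They generate a $Q$-stable ideal, because $X$ is invariant. The quotient is $\mathrm{CE}(Y)$, where $Y$ is the finite-dimensional L∞ algebra of constant sections. In it, $\operatorname{tr}c^{d+2}$ is exact. Lemma 6 gives $Y_d\ne0$, so $X_d\ne0$. This proves part 2. ∎

For even $d\geq4$, adding a spectator coordinate gives data that force $X_{d-1}\ne0$. So in even dimensions the length bound of Theorem A is within one of optimal for invariant extensions.
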